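\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\odd}{\text{ odd}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Affine Weyl Group Multiple Dirichlet Series:\\ Twisted Forms of Type $\tilde{A}$}
\author{Claude}
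\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Whitehead's theorem on the quadratic multiple Dirichlet series of type $\tilde{A}_n$ to series in which the cycle of characters is closed by an automorphism of $\F_q[t]$. These are forms of type $\tilde{A}$ on which a Galois group acts by rotating the diagram. Each is shown to be the untwisted series times an explicit infinite product, so it continues meromorphically to the full expected domain. In one variable this gives exact formulas for weighted sums of spin symbols.
\end{abstract}

\section{Introduction}

The subject of this paper is the multiple Dirichlet series
\begin{equation}\label{series}
Z_\sigma(x_0,\ldots,x_n)=\sum_{f_0,\ldots,f_n\in\F_q[t]\text{ monic}}\res{f_0}{f_1}\cdots\res{f_{n-1}}{f_n}\res{f_n}{f_0^\sigma}x_0^{\deg f_0}\cdots x_n^{\deg f_n}.
\end{equation}
Here $n\geq0$, $q\equiv1\bmod 4$, $\sigma$ is an automorphism of the ring $\F_q[t]$ which preserves the quadratic residue symbol, and $f^\sigma$ is the monic multiple of $\sigma(f)$. As usual, some of the terms in which the product of symbols vanishes must be given nonzero weights. These are defined in Section 3.

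For $\sigma=1$ and $n\geq2$ this is the series of Whitehead \cite{W}. He proved that the axioms of Diaconu and Pa\c{s}ol \cite{DP} determine its weights uniquely, and that it continues meromorphically to $|x_0\cdots x_n|<q^{-(n+1)/2}$, with the Weyl group of $\tilde{A}_n$ as its group of functional equations. Sawin \cite{S} has since constructed axiomatic series for arbitrary diagrams and characters, and Sawin and Whitehead \cite{SW} have proved functional equations for them. Diaconu, Pa\c{s}ol and Popa \cite{DPP} continued the series of type $\tilde{D}_4$, and Popa and Walsh \cite{PW} decomposed Kac--Moody series into Chinta--Gunnells averages. In all of this work the vertices of the diagram carry independent polynomials.

If $\sigma$ has order $d$, the conjugates of $f_0,\ldots,f_n$ form a cycle of length $(n+1)d$. So \eqref{series} is a form of type $\tilde{A}_{(n+1)d-1}$ over the fixed field of $\sigma$, with the Galois group rotating the diagram. For $n=0$ its summand $\res{f}{f^\sigma}$ is the function field analogue of the spin symbol of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}.

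Our main result, Theorem \ref{main}, expresses $Z_\sigma$ as the untwisted series times an explicit infinite product in $x_0\cdots x_n$. The continuation to $|x_0\cdots x_n|<q^{-(n+1)/2}$ follows for every $n$ and $\sigma$. For $n\geq1$ the functional equations hold and the domain cannot be enlarged. Theorem \ref{axioms} extends the existence and uniqueness statement of \cite{W} to the unramified twists. The difficulty is that functional equations do not detect a factor depending only on $x_0\cdots x_n$. Whitehead finds this factor from a residue which is an Euler product. When $n$ is even, the corresponding residue of $Z_\sigma$ still contains the spin symbol, which is in general not multiplicative. When $n=0$ there are no functional equations at all.

One would like the same continuation for every form of $\tilde{A}_n$ over every global field, and we do not prove this. Our method uses the additive structure of the affine line. It does not cover automorphisms of $\F_q(t)$ that fix no rational place, curves of higher genus, or number fields, and we do not treat reflections of the diagram.

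The proof replaces each polynomial by a self-adjoint operator on a quadratic space, and each residue symbol by a Gauss sum. In Section 3 we show that the resulting series has the right functional equations. In Section 4 we compute its residue and compare with \cite{W}, obtaining a closed formula for Whitehead's weights. In Section 5 a Fourier transform in the operators separates a part independent of $\sigma$ from an Euler product over the dual line. Section 6 concerns the axioms. Several ideas are borrowed. The Fourier transform is modeled on Hausel's count of points on quiver varieties \cite{H}. Proposition \ref{onevar} is a relative of the functional equation of the Siegel series \cite{K}. The operators of Section 4 come from Hall modules \cite{Y}, and their traces are computed by the standard method for vertex operators, as in \cite{B}.

Two cases with $n=0$ illustrate the theorem. Write $H_\sigma(f)$ for the weighted spin, which equals $\res{f}{f^\sigma}$ whenever that symbol is nonzero. If $f^\sigma(t)=f(t-1)$, then
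\begin{equation}
\sum_f H_\sigma(f)x^{\deg f}=\prod_{j\odd}\left(1+\chi(j)q^{(j+1)/2}x^j\right),
\end{equation}
where $\chi$ is the quadratic character of $\F_q$. If $q=q_0^d$ and $\sigma$ raises the coefficients to the power $q_0$, then
\begin{equation}
\sum_f H_\sigma(f)x^{\deg f}=\begin{cases}1&\text{if $d$ is odd,}\\ \prod_{j\odd}\left(1-q_0g^jx^j\right)^{-1}&\text{if $d$ is even,}\end{cases}
\end{equation}
where $g=\pm q^{1/2}$ is the quadratic Gauss sum. So for odd $d$ the weighted spins of the $X=q^m$ polynomials of degree $m\geq1$ cancel exactly. For even $d$ their sum is
\[
(q_0g)^m\prod_{j\geq1}(1-q_0^{-2j})^{-1}+O\big(X^{\frac12+\frac1{3d}}\big).
\]
This has size $X^{\frac12+\frac1d}$, so square root cancellation fails.

\section{Notation and Preliminaries}

Let $k=\F_q$ have characteristic $p$, with $q\equiv1\bmod4$. Put $\psi(a)=\exp(2\pi i\operatorname{Tr}_{k/\F_p}(a)/p)$ and $g=\sum_{a\in k}\psi(a^2)$, so that $g^2=q$. Let $\zeta(x)=(1-qx)^{-1}$. A prime $\pi$ is a monic irreducible polynomial, and its residue field $k_\pi$ has $|\pi|$ elements. For monic $f,f'$, the symbol $\res{f}{f'}$ is $\chi$ of the resultant. We also use the symmetric, bimultiplicative sign
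\[
[f,f']=\prod_{\pi\neq\pi'}\res{\pi}{\pi'}^{v_\pi(f)v_{\pi'}(f')}.
\]
Throughout,
\[
r=n+1,\qquad y=g^rx_0\cdots x_n,
\]
and $\varepsilon_\ell$ is $1$ for even $\ell$ and $0$ for odd $\ell$. Products over $j$ run over positive integers. For a vector $a$ of exponents, $|a|$ is the sum of its entries.

\subsection*{Automorphisms}

An automorphism of $k[t]$ has the form $\sigma(f)=(\phi f)((t-\beta)/\lambda)$, where $\phi$ is an automorphism of $k$ applied to the coefficients. Since $\res{f^\sigma}{f'^\sigma}=\chi(\lambda)^{\deg f\deg f'}\res{f}{f'}$, our hypothesis is that $\lambda$ is a square. Let $k_0=\F_{q_0}$ be the fixed field of $\phi$, with characters $\chi_0,\psi_0$ and Gauss sum $g_0$. Let $d$ be the order of $\sigma$, and put $d_0=[k:k_0]$ and $d_1=d/d_0$.

If the norm of $\lambda$ to $k_0$ is not $1$, then $\sigma^{d_0}$ has a unique fixed point, which we move to the origin. Otherwise Hilbert's Theorem 90 lets us make $\lambda=1$, and also $\beta=0$ if $\beta$ has trace zero. We therefore choose the coordinate $t$ so that one of the following holds. In each case the fixed ring of $\sigma$ is $k_0[u]$.
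\begin{itemize}
\item[(F)] $\lambda=1$ and $\beta=0$. Here $d_1=1$ and $u=t$.
\item[(T)] $\lambda=1$ and $b:=\operatorname{Tr}_{k/k_0}\beta\neq0$. Here $d_1=p$ and $u=t^p-b^{p-1}t+c$ for some $c\in k$.
\item[(D)] $\beta=0$ and the norm of $\lambda$ has order $d_1>1$. Here $u=t^{d_1}/c$, where $c=\lambda^{d_1}\phi(c)\neq0$.
\end{itemize}

\subsection*{The untwisted series}

We say that a power series $L(x)$ has \emph{conductor} $\nu$ if
\[
L^*(x):=(1-\varepsilon_\nu qx)L(x)\ \text{ is a polynomial with }\ L^*(x)=(qx^2)^{\lfloor\nu/2\rfloor}L^*(q^{-1}x^{-1}).
\]
For example, $L(x,\chi_\pi)=\sum_f\res{f}{\pi}x^{\deg f}$ has conductor $\deg\pi$. If $L$ has conductor $\nu$, then $xL$ has conductor $\nu+2$.

Let $r\geq2$ and read indices modulo $r$. A series in $x_0,\ldots,x_n$ \emph{satisfies the functional equations} if, for each $i$, fixing the exponents $a_l$ of the other variables leaves a series in $x_i$ of conductor $a_{i-1}+a_{i+1}$. The underlying reflection $\tau_i$ sends $x_i$ to $q^{-1}x_i^{-1}$ and multiplies each neighboring variable by $q^{1/2}x_i$ (twice, if $r=2$). It fixes $y$.

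An \emph{arc} is a sequence of indices $\alpha=(i,i+1,\ldots,i+l-1)$ of any length $l\geq1$. We put $z^\alpha=(qx_i^2)\cdots(qx_{i+l-1}^2)$. The parity of an index is that of its representative in $\{0,\ldots,n\}$. Let $\Res$ denote multiplication by $\prod_{i\odd}(1-qx_i)$ followed by evaluation at $x_1=x_3=\cdots=q^{-1}$. If both endpoints of $\alpha$ are even, let $w_\alpha$ be the value of $z^\alpha/q$ under this evaluation. The \emph{type} of such an arc is $0$, $1$ or $2$, according to how many of its neighbors $i-1$, $i+l$ are odd. Put
\[
\Pi=\prod_{\text{type }1}(1-qw_\alpha)^{-1}\prod_{\text{type }2}(1-w_\alpha)^{-1}(1-qw_\alpha)^{-1}.
\]

\begin{theorem}[{\cite[Theorem 3.5, Propositions 3.6, 3.7, 5.1]{W}}]\label{whitehead}
Let $r\geq3$.
\begin{itemize}
\item[(a)] There are unique polynomials $h_a$, for $a\in\Z_{\geq0}^r$, with the following properties. If $|a|\leq1$ then $h_a=1$, and otherwise $\deg h_a<(|a|-1)/2$. The coefficient of $x^a$ in
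\[
Z=\sum_{f_0,\ldots,f_n}\ \prod_\pi h_{(v_\pi(f_0),\ldots,v_\pi(f_n))}(|\pi|)\prod_{i\bmod r}[f_i,f_{i+1}]x_i^{\deg f_i}
\]
is $q^{|a|}h_a(q^{-1})$ for every $q\equiv1\bmod4$.
\item[(b)] $Z$ satisfies the functional equations and is meromorphic for $|y|<1$. Every power series satisfying the functional equations is $Z$ times a power series in $y$.
\item[(c)] $\Res Z=\Pi\prod_{j\odd}(1-\varepsilon_ry^j)^{-1}(1-\varepsilon_rqy^j)^{-1}$.
\end{itemize}
\end{theorem}

In (c) we have undone the rescaling of $x_0$ and $x_n$ by $q^{-1/4}$ which \cite{W} uses for even $n$. By uniqueness, $h_a$ is invariant under rotation of $a$. We write $Z_{r,\pi}=\sum_ah_a(|\pi|)X^a$ for the local series. For the two shorter cycles we define
\[
Z_{1,\pi}=1,\qquad Z_{2,\pi}=\prod_{l\geq0}\big(1-X_0(|\pi|X_0X_1)^l\big)^{-1}\big(1-X_1(|\pi|X_0X_1)^l\big)^{-1}.
\]
Then $Z=1$ for $r=1$, and $Z=\prod_{l\geq0}\zeta(x_0y^l)\zeta(x_1y^l)$ for $r=2$. Parts (a)--(c) remain true for $r=2$. Indeed $(1-qx_i)Z$ is $\tau_i$-invariant, the functional equations express each coefficient with $a_0\neq a_1$ through lower ones, and the rest is read off from the products.

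\begin{lemma}\label{parity}
If $\langle a\rangle:=\sum_{i\bmod r}a_ia_{i+1}$ is odd, then $h_a=0$.
\end{lemma}
\begin{proof}
This is clear for $r\leq2$. For $r\geq3$ take a counterexample with $|a|$ minimal, and consider the terms of $Z$ of degree $a$. Multiplying the roots of all the $f_i$ by a nonsquare multiplies a term by $-1$ to the power $\langle a\rangle-\sum_\pi(\deg\pi)^2\langle(v_\pi(f_i))_i\rangle$. By minimality the terms cancel, except for the $q$ terms in which all $f_i$ are powers of one linear prime. Hence $q^{|a|}h_a(q^{-1})=qh_a(q)$. By the degree bound the two sides have no power of $q$ in common, so $h_a=0$.
\end{proof}

\subsection*{Self-adjoint operators}

Quadratic spaces are nondegenerate, and we write $\chi(V)=\chi(\det V)$. There are two in each positive dimension, and hyperbolic spaces have $\chi(V)=1$. With $l=\lfloor m/2\rfloor$, the orders of the orthogonal groups give
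\[
\sum_{\dim V=m}\frac{q^{m(m-1)/2}}{|O(V)|}=\prod_{i=1}^l(1-q^{-2i})^{-1}.
\]
Inserting $\chi(V)$ multiplies this sum by $\varepsilon_mq^{-l}$. Put
\[
E_\pi(z)=\prod_{j}(1-|\pi|^{-2j}z)^{-1},\qquad E(z)=\prod_\pi E_\pi(z^{\deg\pi})=\prod_{j}(1-q^{1-2j}z)^{-1}.
\]
Euler's identity now gives, with $m=\dim V$,
\begin{equation}\label{mass}
\sum_V\frac{q^{m(m+1)/2}x^m}{|O(V)|}=\frac{E(qx^2)}{1-qx},\qquad\sum_V\frac{\chi(V)q^{m(m+1)/2}x^m}{|O(V)|}=E(q^2x^2).
\end{equation}

By a \emph{module} we mean a pair $M=(V,A)$ of a quadratic space and a self-adjoint operator. Sums over modules run over isomorphism classes, so that
\begin{equation}\label{orbit}
\sum_M\frac{\Phi(M)}{|\Aut M|}=\sum_V\frac1{|O(V)|}\sum_{A=A^*}\Phi(V,A).
\end{equation}
We recall the classification (see \cite{Wa}). A module is the orthogonal sum of its $\pi$-primary parts $M_\pi$. The semisimple part of $A$ makes $M_\pi$ a $k_\pi$-space, whose form is the trace of a unique $k_\pi$-bilinear form. This identifies $\pi$-primary modules with modules over $k_\pi$ whose operator $A_0$ is nilpotent. The latter are classified by arbitrary quadratic spaces $W_j$ over $k_\pi$, almost all zero: $W_j$ is $\ker A_0^j$ with the form $\langle A_0^{j-1}v,v'\rangle$, modulo its radical. The \emph{invariants} of $M$ are thus the numbers $m_{\pi,j}=\dim W_j$ and, when $m_{\pi,j}>0$, the square classes $\delta_{\pi,j}=\pm1$ of $\det W_j$.

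Let $M^\sigma=(\phi V,\lambda\phi(A)+\beta)$. Passing to $M^\sigma$ transports $W_j$ by a field isomorphism and scales it by the square $\lambda^{j-1}$. Hence
\begin{equation}\label{invariants}
\text{the invariants of $M^\sigma$ at $\pi^\sigma$ are those of $M$ at $\pi$.}
\end{equation}

We will also need the local form of the first identity in \eqref{mass}:
\begin{equation}\label{localmass}
\sum_{M=M_\pi}\frac{X^{\dim_{k_\pi}M}}{|\Aut M|}=\frac{E_\pi(|\pi|X^2)}{1-X}.
\end{equation}
Both sides depend only on $|\pi|$, and by \eqref{mass} and \eqref{orbit} they have the same Euler product over each finite extension of $k$. Suppose $m$ were the least degree in which they differ, for some residue field $k'$. Then the two Euler products over $k'$ would differ in degree $m$, by $|k'|$ times as much. This proves \eqref{localmass}.

\section{Weights and Functional Equations}

Extend a tuple $f_0,\ldots,f_n$ to all integer indices by $f_{i+r}=f_i^\sigma$. Let $\cO$ be the $\sigma$-orbit of a prime $\pi$, and let $e$ be its length. We identify $\cO$ with the product of its elements. The sequence $v_\pi(f_i)$ has period $re$, so it defines a vector $a(\cO)\in\Z_{\geq0}^{re}$, up to rotation.

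Suppose that each $\cO$ is given a rotation-invariant series $B_\cO=\sum_aB_\cO(a)X^a$ in $re$ variables, with constant term $1$. The series \emph{assembled} from the $B_\cO$ is
\[
\sum_{f_0,\ldots,f_n}\ \prod_\cO B_\cO(a(\cO))\prod_{i=0}^n[f_i,f_{i+1}]x_i^{\deg f_i}.
\]
In a local series at $\pi$ in $\ell$ variables we write $Y=g^{\ell\deg\pi}X_0\cdots X_{\ell-1}$. Let $\|\cO\|$ be the norm of the prime of $k_0[u]$ below $\pi$, and let $\omega(\cO)=\res{u'}{\cO}^r$, where $u'=du/dt$. We define $Z_\sigma$ to be the series assembled from
\begin{equation}\label{weights}
Z_\cO=Z_{re,\pi}\prod_{j\odd}\frac{1-\varepsilon_{re}Y^j/|\pi|}{1-\varepsilon_{rd}\,\omega(\cO)Y^j/\|\cO\|},
\end{equation}
and we call its coefficients $H_\sigma(f_0,\ldots,f_n)$.

If $e=d$, then $\|\cO\|=|\pi|$ and $\omega(\cO)=\res{u'}{\pi}^{rd}$, so the product in \eqref{weights} is $1$. Thus split primes carry exactly Whitehead's weights for a cycle of length $rd$, and $Z_\sigma=Z$ for $\sigma=1$. The form of the product at the other primes is explained in Section 6. If no two adjacent entries of $a$ are nonzero, the functional equations of conductor $0$ give $h_a=1$. So $H_\sigma$ agrees with the product of symbols in \eqref{series} whenever that product is nonzero.

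\begin{theorem}\label{main}
Let $n\geq0$, and let $\sigma$ be as in Section 2. Then
\[
Z_\sigma=Z\prod_{j\odd}(1-\varepsilon_rqy^j)\,G_j(y^j),
\]
where $G_j(w)$ is given by the following table, with $\gamma=\chi(c)^r$ in case \textup{(D)}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&rd_0\text{ odd}&rd_0\text{ even}\\\hline
\textup{(F)}&1&(1-q_0w)^{-1}\\
\textup{(T)}&1+\chi_0(jb)g_0w&1-w\ \text{ if }p\nmid j,\qquad(1-q_0w)^{-1}\ \text{ if }p\mid j\\
\textup{(D)}&1&(1-\gamma q_0^{-1}w^{d_1})(1-\gamma q_0w^{d_1})^{-1}
\end{array}
\]
In particular $Z_\sigma$ is meromorphic for $|x_0\cdots x_n|<q^{-(n+1)/2}$. If $n\geq1$, it satisfies the functional equations of type $\tilde{A}_n$, and it has no meromorphic continuation across any boundary point of this domain.
\end{theorem}

We first note which changes to the local series are harmless.

\begin{lemma}\label{euler}
Multiply each $B_\cO$ by a rotation-invariant series $C_\cO$ in the $X_i^2$ and $Y$, with constant term $1$. Then the assembled series is multiplied by $\prod_\cO C_\cO$, evaluated at $X_i=x_{i\bmod r}^{\deg\pi}$. Under this evaluation $Y=y^{\deg\cO}$.
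\end{lemma}
\begin{proof}
It suffices to see that the sign $\prod_i[f_i,f_{i+1}]$ is unchanged when one $f_i$ is multiplied by a square, or when all are multiplied by $\cO$. The first is clear. The second multiplies the sign by $[f_0,\cO][f_0^\sigma,\cO][\cO,\cO]^r$, which is $1$ by $\sigma$-invariance and symmetry.
\end{proof}

For modules $M=(V,A)$ and $M'=(V',A')$ of dimensions $m$ and $m'$, define
\[
T(M,M')=\frac{\sum_\xi\psi\big(\tr(A\xi^*\xi)-\tr(A'\xi\xi^*)\big)}{\sum_\xi\psi\big(\tr(\xi^*\xi)\big)},
\]
where $\xi$ runs over the linear maps $V\to V'$. The denominator equals $g^{mm'}\chi(V)^{m'}\chi(V')^m$.

\begin{lemma}\label{kernel}
$T$ is symmetric, $\sigma$-invariant, and multiplicative for orthogonal sums in each argument. Moreover:
\begin{itemize}
\item[(a)] If the characteristic polynomials $f,f'$ of $A,A'$ are coprime, then $T(M,M')=\res{f}{f'}$.
\item[(b)] If $M,M'$ are $\pi$-primary of $k_\pi$-dimensions $l,l'$, then $T(M,M')$ is $(-1)^{(\deg\pi-1)ll'}$ times the value of $T$ on the corresponding nilpotent modules over $k_\pi$.
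\item[(c)] $T(M,M)=g^m|\mathfrak z(M)|$, where $\mathfrak z(M)$ is the space of skew-adjoint operators commuting with $A$.
\end{itemize}
\end{lemma}
\begin{proof}
For symmetry and invariance substitute $\sqrt{-1}\,\xi^*$ and $\phi(\xi)/\sqrt\lambda$. Multiplicativity is clear.

The operator $C\xi=\xi A-A'\xi$ is self-adjoint for the form $\tr(\xi^*\xi)$, and the numerator of $T$ is the Gauss sum of $\tr(\xi^*C\xi)$. So the summand on which $C$ is invertible contributes $\chi(\det C)$ to $T$. In (a) this is the whole space, and $\det C$ is the resultant. In (b) the generalized kernel of $C$ consists of the $k_\pi$-linear maps, and contributes the value over $k_\pi$. On its complement $\det C=\pm(\operatorname{disc}\pi)^{ll'}$, and $\chi(\operatorname{disc}\pi)=(-1)^{\deg\pi-1}$.

For (c), write $\xi=\xi_++\xi_-$ with $\xi_\pm^*=\pm\xi_\pm$. The phase is $2\tr(\xi_+(\xi_-A-A\xi_-))$, so the numerator is $q^{m(m+1)/2}|\mathfrak z(M)|$. The denominator is $g^{m^2}$.
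\end{proof}

Our model for \eqref{series} is
\begin{equation}\label{model}
\cZ_\sigma=\sum_{M_0,\ldots,M_n}\ \prod_{i=0}^n\frac{T(M_i,M_{i+1})}{|\Aut M_i|}x_i^{\dim M_i},\qquad M_{i+r}=M_i^\sigma.
\end{equation}
We write $\cZ$ when $\sigma=1$. Let $\cZ_{\ell,\pi}$ be the sum for $\sigma=1$ and a cycle of length $\ell$, restricted to $\pi$-primary modules, in the variables $X_i=x_i^{\deg\pi}$.

\begin{lemma}\label{assembled}
$\cZ_\sigma$ is the series assembled from the $\cZ_{re,\pi}$.
\end{lemma}
\begin{proof}
Decompose the $M_i$ into primary parts. By Lemma \ref{kernel}(a), pairs of distinct primes contribute $\prod_i[f_i,f_{i+1}]$, where $f_i$ is the characteristic polynomial of $M_i$. Powers of $\sigma$ carry the parts of $M_0,\ldots,M_n$ at the primes of $\cO$ to the $\pi$-parts of $M_0,\ldots,M_{re-1}$, preserving $T$ and automorphism groups. The resulting chain closes up because $(M_{re})_\pi\cong(M_0)_\pi$, by \eqref{invariants}.
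\end{proof}

The functional equations come from the sum over a single module. For $N=(W,B)$ of dimension $\nu$, define $\cL_N$ and $L_N$ by
\[
\cL_N(x)=\sum_M\frac{T(M,N)}{|\Aut M|}x^{\dim M}=E(qx^2)L_N(x).
\]
Below, ``isotropic'' always means totally isotropic.

\begin{prop}\label{onevar}
$L_N$ has conductor $\nu$. The value of $(1-qx)L_N(x)$ at $x=q^{-1}$ is the number of $B$-stable subspaces $J\subset W$ with $J=J^\perp$.
\end{prop}
\begin{proof}
Use \eqref{orbit} and sum over $A$. With $m=\dim V$, this gives
\begin{equation}\label{sumA}
\cL_N(x)=\sum_V\frac{g^{m^2+m-m\nu}\chi(V)^\nu\chi(W)^mx^m}{|O(V)|}\sum_{\substack{\xi:V\to W\\\xi^*\xi=0}}\psi(-\tr B\xi\xi^*).
\end{equation}
Let $K_W(x)$ be the contribution of the $\xi$ with $\xi\xi^*=0$. It does not depend on $B$.

In general $P=\xi\xi^*$ is self-adjoint with $P^2=0$. Fix such a $P$, of rank $\rho$. Write $W=J_0\oplus W'\oplus J_0'$, where $J_0=\operatorname{im}P$, $J_0'$ is an isotropic subspace dual to $J_0$, and $W'$ is orthogonal to both. The map $\xi^*$ kills $J_0$. It embeds $J_0'$, with the nondegenerate form $\langle Pv,v'\rangle$, isometrically in $V$. It maps $W'$ into the orthogonal complement $V'$ of this image, and the only conditions on its restriction $\xi'^*:W'\to V'$ are $\xi'^*\xi'=0$ and $\xi'\xi'^*=0$. So the pairs $(V,\xi)$ with given $P$ correspond to the pairs $(V',\xi')$ counted by $K_{W'}$, with the same automorphism groups. Since $\dim V'=m-\rho$ and $\dim W'=\nu-2\rho$, we obtain
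\begin{equation}\label{reduce}
\cL_N(x)=\sum_{P=P^*,\ P^2=0}\pm\,\psi(-\tr BP)\,g^{\rho^2+\rho-\rho\nu}x^\rho K_{W'}(x).
\end{equation}
The sign is $\chi(W)^\rho\chi(J_0')^\nu$, with $J_0'$ carrying the form above.

We claim that $K_W(x)/E(qx^2)$ has conductor $\nu$; by \eqref{reduce} this proves the first assertion. By induction and \eqref{reduce}, it suffices to find for each $W$ one operator $B$ such that $L_N$ has conductor $\nu$. For $\nu\leq1$ only $\xi=0$ occurs in \eqref{sumA}, and \eqref{mass} gives $L_N=\zeta$ for $\nu=0$ and $L_N=1$ for $\nu=1$.

For $\nu\geq1$ let $\pi$ be a prime of degree $\nu$. The forms $\operatorname{Tr}(svv')$ on $k_\pi$, for $s\in k_\pi^\times$, realize both quadratic spaces $W$. Let $B$ be multiplication by $t$. Then $\cL_N$ is an Euler product. By \eqref{localmass} and Lemma \ref{kernel}(a), it agrees with $E(qx^2)L(x,\chi_\pi)$ except possibly at $\pi$. The case $\nu=1$ shows that the factors at $\pi$ agree when $\pi$ is linear. Applying this over $k_\pi$ shows that they agree in general; the sign in Lemma \ref{kernel}(b) is harmless, as $E_\pi(|\pi|X^2)$ is even in $X$. So $L_N=L(x,\chi_\pi)$, and the claim follows.

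The second assertion is now trivial for odd $\nu$, so let $\nu$ be even. In $K_W$, fix the image $J$ of $\xi$, an isotropic subspace of dimension $l$. Then $\xi^*$ identifies $W/J^\perp$ with an isotropic subspace $I\subset V$. By Witt's theorem, $(V,\xi)$ is classified by $V''=I^\perp/I$ and has $|O(V'')|q^{l\dim V''+l(l-1)/2}$ automorphisms. Therefore
\[
K_W(x)=\sum_Jg^{3l^2+3l-2l\nu}x^{2l}\cL_0\big(\chi(W)q^{l-\nu/2}x\big),\qquad\cL_0(x)=\frac{E(qx^2)}{1-qx}.
\]
Only the terms with $J=J^\perp$ have a pole at $x=q^{-1}$. If such $J$ exist, then $\chi(W)=1$ and the signs in \eqref{reduce} are positive. Substituting in \eqref{reduce}, we find that the required value is
\[
\sum_{J=J^\perp}q^{-l(l+1)/2}\sum_{P=P^*,\ \operatorname{im}P\subset J}\psi(-\tr BP),\qquad l=\nu/2.
\]
The inner sum is $q^{l(l+1)/2}$ if $BJ\subset J$, and $0$ otherwise.
\end{proof}

Put $\cE=\prod_\alpha E(z^\alpha)$, the product over all arcs. Define $\cE_{\ell,\pi}$ likewise on a cycle of length $\ell$, using $E_\pi$ and $|\pi|X_i^2$ in place of $E$ and $qx_i^2$.

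\begin{prop}\label{fe}
For $r\geq2$, the series $\cZ/\cE$ satisfies the functional equations.
\end{prop}
\begin{proof}
Proposition \ref{onevar}, with $N=M_{i-1}\oplus M_{i+1}$, shows that $\cZ/E(qx_i^2)$ satisfies the $i$th functional equation. The reflection $\tau_i$ permutes the monomials $z^\alpha$ with $\alpha\neq(i)$. So $\cE/E(qx_i^2)$ is $\tau_i$-invariant. It is even in every variable, and its coefficients as a series in the other variables are polynomials in $x_i$, the constant one being $1$. Dividing by it therefore preserves the $i$th functional equation.
\end{proof}

\section{Computing the Residue}

In this section $\sigma=1$. We identify the model with Whitehead's series, and so obtain a formula for his weights.

\begin{theorem}\label{closed}
For every $\ell\geq1$ and every prime $\pi$,
\[
\cZ_{\ell,\pi}=Z_{\ell,\pi}\,\cE_{\ell,\pi}\prod_j(1-Y^j)^{-1}\prod_{j\odd}(1-\varepsilon_\ell Y^j/|\pi|).
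\]
\end{theorem}

We use matrices indexed by isomorphism classes of modules. Let $x^\sd$ be diagonal with entries $x^{\dim M}$, and put
\[
\sT_{M,M'}=\frac{T(M,M')}{|\Aut M'|},\qquad\sU(w)_{M,M'}=\sum_{\substack{I\subset M\\I^\perp/I\cong M'}}w^{\dim I},\qquad\sD(w)_{M',M}=\frac{|\Aut M'|}{|\Aut M|}\sU(w)_{M,M'}.
\]
Here $I$ runs over the isotropic $A$-stable subspaces. Then $\cZ=\tr(x_0^\sd\sT x_1^\sd\sT\cdots x_n^\sd\sT)$, and
\[
\sD(w)x^\sd=x^\sd\sD(x^2w),\qquad x^\sd\sU(w)=\sU(x^2w)x^\sd.
\]
In $\sU(w)\sU(w')$, each $I$ is counted with weight $\sum w^{\dim I_1}w'^{\dim I/I_1}$, summed over the stable subspaces $I_1\subset I$. This is symmetric in $w,w'$, since a matrix is conjugate to its transpose. So the matrices $\sU(w)$ commute with one another, as do the $\sD(w)$. Put
\[
\kappa(w)=\sum_{l\geq0}\frac{q^{l^2+l}w^l}{|GL_l(k)|}=\prod_{l\geq0}(1-q^{1-l}w)^{-1}=\frac{E(qw)E(w)}{1-qw}.
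\]

\begin{lemma}\label{commute}
We have
\begin{gather}
\sD(w)\sT=\kappa(w)\sT\sD(qw),\qquad\sT\sU(w)=\kappa(w)\sU(qw)\sT,\label{DT}\\
(1-qx)\sT x^\sd\sT\big|_{x=q^{-1}}=E(q^{-1})\sU(1)\sD(1),\label{TT}\\
\sD(w)\sU(1)=\kappa(w)\kappa(w/q)\sU(1)\sD(w).\label{DU}
\end{gather}
\end{lemma}
\begin{proof}
The two identities in \eqref{DT} are adjoint, so we prove the first. Fix $M'=(V',A')$ and $N=(W,B)$, of dimensions $m'$ and $\nu$. Let $V=I\oplus V'\oplus I'$, with $I,I'$ dual isotropic spaces of dimension $s$. The isometries of $V$ which preserve $I$ and act trivially on $I^\perp/I$ form a group of order $|GL_s(k)|q^{sm'+s(s-1)/2}$. The self-adjoint $A$ which preserve $I$ and induce $A'$ form an affine space of dimension $s^2+sm'+s(s+1)/2$. So the coefficient of $w^s$ in $|\Aut N|(\sD(w)\sT)_{M',N}$ is $q^{s^2+s}/|GL_s(k)|$ times the average of $T((V,A),N)$ over these $A$.

Averaging keeps only the $\xi$ with $\xi^*\xi I=0$. This means that $J=\xi I$ is orthogonal to $\xi V$. Let $l=\dim J$. The sum over $\xi|_{I'}:I'\to J^\perp$ is $q^{s(\nu-l)}$ if $BJ\subset J$, and $0$ otherwise. For stable $J$, the sum over $\xi|_{V'}:V'\to J^\perp$ is $q^{m'l}$ times the numerator of $T(M',J^\perp/J)$. The denominators of the two values of $T$ have ratio $q^{s\nu+m'l}$. Finally, there are $|GL_s(k)|/(|GL_{s-l}(k)|q^{l(s-l)})$ surjections $I\to J$. The coefficient is therefore
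\[
\sum_{\dim J=l\leq s}\frac{q^{(s-l)^2+(s-l)}}{|GL_{s-l}(k)|}\,q^l\,T(M',J^\perp/J),
\]
summed over isotropic $B$-stable $J$. This proves \eqref{DT}.

The $(M,M')$ entry of $\sT x^\sd\sT$ is $\cL_{M\oplus M'}(x)/|\Aut M'|$. A stable subspace $J=J^\perp$ of $M\oplus M'$ amounts to the choice of $I=J\cap M$, $I'=J\cap M'$, and an isomorphism $I^\perp/I\to I'^\perp/I'$ which negates the form. Since $-1$ is a square, \eqref{TT} follows from Proposition \ref{onevar}.

By \eqref{DT}, $\sD(w)\sT x^\sd\sT=\kappa(w)\kappa(qx^2w)\sT x^\sd\sT\sD(q^2x^2w)$. Apply \eqref{TT} to each coefficient in $w$, and cancel the unitriangular matrix $\sD(1)$ on the right. This gives \eqref{DU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Take $r=\ell$. We first prove the global identity
\begin{equation}\label{global}
\cZ=Z\,\cE\prod_j\zeta(y^j)\prod_{j\odd}(1-\varepsilon_ry^j).
\end{equation}

Let $r=1$. By Lemma \ref{kernel}(c), $\cZ=\sum_My^{\dim M}|\mathfrak z(M)|/|\Aut M|$. For a primary module, the centralizer of $A$ modulo its radical is $\prod_j\operatorname{End}(W_j)$. The Cayley transform matches the skew-adjoint elements of the radical with the isometries congruent to $1$ modulo the radical. Hence
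\[
\frac{|\mathfrak z(M_\pi)|}{|\Aut M_\pi|}=\prod_j\frac{|\pi|^{m_{\pi,j}(m_{\pi,j}-1)/2}}{|O(W_j)|}.
\]
By \eqref{mass} over $k_\pi$, the pair $(\pi,j)$ contributes the factor $E_\pi(y^{2j\deg\pi})/(1-y^{j\deg\pi})$. So $\cZ=\prod_jE(y^{2j})\zeta(y^j)$, which is \eqref{global}.

Let $r\geq2$. By Proposition \ref{fe} and Theorem \ref{whitehead}(b), it suffices to compare residues. By \eqref{TT},
\[
\Res\cZ=E(q^{-1})^{\lfloor r/2\rfloor}\tr\big(x_0^\sd\sU(1)\sD(1)\,x_2^\sd\sU(1)\sD(1)\cdots\big).
\]
The product ends with $x_{n-1}^\sd\sU(1)\sD(1)$ for even $r$, and with $x_n^\sd\sT$ for odd $r$.

Move one $\sD$ to the right, around and around the trace. When it has traveled along an arc $\alpha$ with even endpoints, its argument is $w_\alpha$. It then meets $\sU(1)$ if $\alpha$ has type $2$, and $\sT$ if $\alpha$ has type $1$, producing the scalars of Lemma \ref{commute}. Its argument tends to zero as a formal power series, so in the limit it becomes $\sD(0)=1$. At each step only finitely many modules contribute to a given monomial. Remove each $\sD$ in this way. Then remove each $\sU$ by moving it to the left, which accounts for the remaining arcs of type $1$. We obtain
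\[
\Res\cZ=E(q^{-1})^{\lfloor r/2\rfloor}\,\Theta\prod_{\text{type }1}\kappa(w_\alpha)\prod_{\text{type }2}\kappa(w_\alpha)\kappa(w_\alpha/q),
\]
where $\Theta$ is the trace that is left. For odd $r$ it is the series for $r=1$, so $\Theta=\prod_jE(y^{2j})\zeta(y^j)$. For even $r$ it counts isomorphism classes of modules:
\[
\Theta=\tr y^\sd=\prod_\pi\prod_j\frac{1+y^{j\deg\pi}}{1-y^{j\deg\pi}}=\prod_j\zeta(y^j)\prod_{j\odd}\zeta(y^j).
\]

Every arc other than a single odd index arises uniquely from an arc with even endpoints, by adjoining some of its odd neighbors. So the value of $\cE$ at $x_1=x_3=\cdots=q^{-1}$ is
\[
E(q^{-1})^{\lfloor r/2\rfloor}\prod_{\text{type }0}E(qw_\alpha)\prod_{\text{type }1}E(qw_\alpha)E(w_\alpha)\prod_{\text{type }2}E(qw_\alpha)E(w_\alpha)^2E(w_\alpha/q).
\]
Arcs of type $0$ exist only for odd $r$, when they contribute $\prod_jE(y^{2j})$. Thus
\[
\Res(\cZ/\cE)=\Pi\prod_j\zeta(y^j)\prod_{j\odd}(1-\varepsilon_rqy^j)^{-1},
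\]
and Theorem \ref{whitehead}(c) gives \eqref{global}.

By Lemmas \ref{euler} and \ref{assembled}, equation \eqref{global} says that the two sides of the theorem assemble to the same series, over every finite extension of $k$. Moreover, each side at $\pi$ is obtained from the same side at the prime $t$ over $k_\pi$, by multiplying the coefficient of $X^a$ by $(-1)^{(\deg\pi-1)\langle a\rangle}$. For the left side this is Lemma \ref{kernel}(b). For the right side it follows from Lemma \ref{parity} and two facts: adding $(1,\ldots,1)$ to $a$ changes $\langle a\rangle$ by $\ell$ modulo $2$, and the Gauss sum of $k_\pi$ is $(-1)^{\deg\pi-1}g^{\deg\pi}$. As in the proof of \eqref{localmass}, a discrepancy with $|a|$ minimal would give a discrepancy in the coefficient of $x^a$ in \eqref{global} over some field. So there is none.
\end{proof}

\section{Computing the Diagonal Factor}

We return to a general $\sigma$. Let $\hat\sigma$ be the automorphism with data $(\phi,\lambda^{-1},0)$ in place of $(\phi,\lambda,\beta)$. For $f=t^m+c_1t^{m-1}+\cdots$ put $\theta(f)=\psi(\beta c_1)$ and $\eta(f)=\chi(f(0))^r$. Both are multiplicative. For a multiplicative function $\mu$ put
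\[
\hat L(w,\mu)=\sum_{f^{\hat\sigma}=f,\ f(0)\neq0}\mu(f)w^{\deg f}.
\]

\begin{prop}\label{fourier}
There is a series $\cZ^{\mathrm{nil}}$, independent of $\sigma$, such that
\[
\cZ_\sigma=\cZ^{\mathrm{nil}}\prod_j\hat L(y^j,\theta^j)\prod_{j\odd}\hat L(y^j,\eta\theta^j).
\]
\end{prop}
\begin{proof}
In \eqref{model}, write $T(M_i,M_{i+1})$ as a sum over $\xi_i:V_i\to V_{i+1}$, and sum over the operators $A_i$ using \eqref{orbit}. Put $P_i=\xi_i^*\xi_i$ for $0\leq i\leq n$, and $P_r=\xi_n\xi_n^*$. The sum over $A_i$ forces $P_i=\xi_{i-1}\xi_{i-1}^*$ for $1\leq i\leq n$. Since $\psi\circ\phi=\psi$, the sum over $A_0$ forces $P_r=\lambda^{-1}\phi(P_0)$. So the modules $S_i=(V_i,P_i)$ satisfy $S_r=S_0^{\hat\sigma}$, and all $P_i$ have the same trace.

Let $\hat T(S,S')$ be the number of $\xi$ with $\xi^*\xi=P$ and $\xi\xi^*=P'$, and let $m_i=\dim V_i$. We have shown that
\begin{equation}\label{dual}
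\cZ_\sigma=\sum_{S_0,\ldots,S_n}\psi(-\beta\tr P_0)\,g^{\frac12\sum_i(m_i-m_{i+1})^2}\prod_{i=0}^n\chi(V_i)^{m_{i-1}+m_{i+1}}\frac{\hat T(S_i,S_{i+1})}{|\Aut S_i|}(gx_i)^{m_i}.
\end{equation}

Split each $S_i$ into the parts on which $P_i$ is nilpotent and invertible. A map counted by $\hat T$ satisfies $\xi P=P'\xi$, so it respects this splitting. On the invertible parts it is exactly an isomorphism $\iota S\to S'$, where $\iota S$ is $S$ with its form replaced by $\langle Pv,v'\rangle$. So the invertible parts $V_i''$ all have the same dimension, and $\chi(V_{i+1}'')/\chi(V_i'')$ is independent of $i$ modulo $r$. They therefore affect neither the differences $m_i-m_{i+1}$ nor the parities of $m_{i-1}+m_{i+1}$. Their contribution to the sign is
\[
\prod_i\big(\chi(V''_{i-1})\chi(V''_{i+1})\big)^{m_i}=1.
\]
Thus \eqref{dual} is the product of a nilpotent part and an invertible part.

For nilpotent $S_0$ we have $\tr P_0=0$, and $S_0^{\hat\sigma}\cong S_0$ by \eqref{invariants}. So the nilpotent part $\cZ^{\mathrm{nil}}$ does not depend on $\sigma$.

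In the invertible part the orders of the automorphism groups cancel. What remains is the sum of $\psi(-\beta\tr P)y^{\dim S}$ over the classes of $S$ with $P$ invertible and $\iota^rS\cong S^{\hat\sigma}$. Now $\iota$ preserves $m_{\pi,j}$ and multiplies $\delta_{\pi,j}$ by $\chi(\pi(0))^{m_{\pi,j}}$, while $\hat\sigma$ permutes the invariants. Fix $j$ and a $\hat\sigma$-orbit $\cO\neq\{t\}$ of primes. The numbers $m_{\pi,j}$ with $\pi\in\cO$ must have a common value $m$. If $m>0$, one sign $\delta_{\pi,j}$ determines the others, and it does so consistently exactly when $\eta(\cO)^m=1$. With $v=\theta(\cO)y^{\deg\cO}$, the pair $(\cO,j)$ therefore contributes
\[
1+\sum_{m\geq1}(1+\eta(\cO)^m)v^{jm}=\frac{1-\eta(\cO)v^{2j}}{(1-v^j)(1-\eta(\cO)v^j)}.
\]
The product over $j$ and $\cO$ is the one stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define two Euler products over the $\sigma$-orbits of primes:
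\[
\zeta_\sigma(w)=\prod_\cO(1-w^{\deg\cO})^{-1},\qquad\Omega(w)=\prod_\cO\big(1-\varepsilon_{rd}\,\omega(\cO)w^{\deg\cO}/\|\cO\|\big)^{-1}.
\]
Each arc modulo $r$ lifts to $e$ arcs modulo $re$, so $\prod_\cO\cE_{re,\pi}=\cE$ under the evaluation of Lemma \ref{euler}. That lemma, together with \eqref{weights}, Lemma \ref{assembled}, Theorem \ref{closed} and Proposition \ref{fourier}, gives
\begin{equation}\label{final}
Z_\sigma=\frac{\cZ^{\mathrm{nil}}}{\cE}\cdot\prod_j\frac{\hat L(y^j,\theta^j)}{\zeta_\sigma(y^j)}\cdot\prod_{j\odd}\hat L(y^j,\eta\theta^j)\,\Omega(y^j).
\end{equation}
We claim that the middle factor is always $\prod_j(1-y^j)$, and that the last is $\prod_{j\odd}G_j(y^j)$.

In cases (F) and (T), $\hat L$ is a sum over $k_0[t]$, on which $\theta(f)=\psi_0(bc_1)$ and $\eta(f)=\chi_0(f(0))^{rd_0}$. So $\hat L(w,\theta^j)$ is $(1-w)/(1-q_0w)$ if $jb=0$, and $1-w$ otherwise. As $\zeta_\sigma(w)=(1-q_0w^{d_1})^{-1}$, the middle factor is as claimed. If $rd_0$ is odd, then $\Omega=1$. The terms of degree at least $2$ in $\hat L(w,\eta\theta^j)$ then vanish on summing over $f(0)$, which leaves $1+\chi_0(jb)g_0w$. If $rd_0$ is even, then $\eta=1$. Also $\omega=1$, because $u'$ is a square constant, so $\Omega(w)=(1-w^{d_1})^{-1}$. Taking the product over odd $j$ gives the first two rows of the table.

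In case (D), $\theta=1$. The $\hat\sigma$-invariant and $\sigma$-invariant monic polynomials prime to $t$ are, respectively,
\[
\hat f=c^{-m}F(ct^{d_1})\qquad\text{and}\qquad f=c^mF(t^{d_1}/c),
\]
where $F\in k_0[t]$ is monic of degree $m$ and $F(0)\neq0$. Hence $\hat L(w,1)=(1-w)\zeta_\sigma(w)$, as required. We have $\eta(\hat f)=\gamma^m\chi_0(F(0))^{rd_0}$. When $rd$ is even, $\omega(f)$ has the same value, since $u'=d_1t^{d_1-1}/c$; and $\omega(t)=0$. So $\hat L(w,\eta)=\Omega(w)=1$ if $rd_0$ is odd. If $rd_0$ is even, then
\[
\hat L(w,\eta)=\frac{1-\gamma w^{d_1}}{1-\gamma q_0w^{d_1}},\qquad\Omega(w)=\frac{1-\gamma q_0^{-1}w^{d_1}}{1-\gamma w^{d_1}}.
\]
This proves the claim.

For $\sigma=1$ we have $Z_\sigma=Z$ and $G_j(w)=(1-\varepsilon_rqw)^{-1}$. Dividing \eqref{final} by this case gives the formula of the theorem. The infinite product in it is meromorphic for $|y|<1$ and depends only on $y$. So the continuation and the functional equations follow from those of $Z$.

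Finally let $n\geq1$. By Theorem \ref{whitehead}(c) and symmetry, $Z$ has a pole along each hyperplane $qx_i=1$. The $l$th functional equation expresses $Z(\tau_lx)$ through the values $Z(\pm x_0,\ldots,\pm x_n)$, with coefficients that are rational functions of $x_l$. So a pole on a component of $qz^\alpha=1$, with $\alpha\neq(l)$, forces one on a component of $q\tau_l(z^\alpha)=1$. Every arc whose length is not divisible by $r$ is reached in this way. In particular, for all $i$ and $j$, $Z$ has a pole along one of the two hypersurfaces $qx_iy^j=\pm1$. A nonzero function of $y$ alone cannot cancel these poles. At any point with $|y|=1$, some $i$ has $|qx_i|>1$, and for either sign the hypersurfaces accumulate at that point from within $|y|<1$ as $j\to\infty$. So $Z_\sigma$ does not continue meromorphically across it.
\end{proof}

\section{Existence and Uniqueness}

The axioms in Theorem \ref{whitehead}(a) have a natural extension to the constant field twists, and we show that it forces the weights \eqref{weights}. Fix $\ell\geq3$. For each factorization $\ell=rd$ and each $q_0\equiv1\bmod4$, take $q=q_0^d$ and let $\sigma$ raise coefficients to the power $q_0$. An orbit $\cO$ is then a prime of $\F_{q_0}[t]$, and $e=\gcd(d,\deg\cO)$. The forms for different $r$ have to be treated together, because the form for $r$ becomes the form for $re$ locally at $\cO$.

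\begin{theorem}\label{axioms}
There is a unique family of polynomials $h_a^{(r)}$, indexed by $r\mid\ell$ and by $a\in\Z_{\geq0}^r$ up to rotation, with the following properties, where $d=\ell/r$.
\begin{itemize}
\item[(i)] \textup{(Initial conditions)} If $d|a|\leq1$, then $h_a^{(r)}=1$.
\item[(ii)] \textup{(Dominance)} If $d|a|\geq2$, then $\deg h_a^{(r)}<(d|a|-1)/2$.
\item[(iii)] \textup{(Local-to-global)} For every $q_0$, the series in $r$ variables assembled from the local weights $h^{(re)}_{a(\cO)}(\|\cO\|)$ has coefficient $q_0^{d|a|}h_a^{(r)}(q_0^{-1})$ at $x^a$.
\end{itemize}
These weights are the coefficients of \eqref{weights}, and the series in \textup{(iii)} is $Z_\sigma$.
\end{theorem}
\begin{proof}
For uniqueness, use induction on $d|a|$, for all $r$ at once. In the coefficient of $x^a$, the tuples of powers of one linear prime of $\F_{q_0}[t]$ contribute $q_0h_a^{(r)}(q_0)$. All other terms involve only earlier weights. So $q_0^{d|a|}h_a^{(r)}(q_0^{-1})-q_0h_a^{(r)}(q_0)$ is determined. By (ii) its two parts have no power of $q_0$ in common, so $h_a^{(r)}$ is determined.

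For existence, put $Q=\|\cO\|$. In \eqref{weights} we have $|\pi|=Q^{\ell/(re)}$ and $\omega=1$. If $\ell$ is odd, the product over $j$ is trivial. If $\ell$ is even, then $g=(-1)^{d-1}g_0^d$ and $r\deg\cO\equiv re\bmod2$ give
\[
Y=(-1)^{re}Q^{\ell/2}X_0\cdots X_{re-1}.
\]
So the coefficients of \eqref{weights} are polynomials in $Q$ which depend only on $\ell$ and $re$. We take these as the $h_a^{(re)}$. To check (i)--(iii) for $h_a^{(r)}$, we may read it off from an orbit with $e=1$.

For $d=1$, properties (i) and (ii) are part of Theorem \ref{whitehead}(a). For $d\geq2$, every nonconstant monomial $X^a$ in each factor of \eqref{weights} has a coefficient of degree at most $d|a|/2-1$ in $Q$. This bound passes to the product and gives (ii). Lastly, the substitution $Q\mapsto q_0^{-1}$, $X_i\mapsto qx_i$ sends $Z_{r,\pi}$ to $Z$ and, for even $\ell$, sends $Y$ to $y$. It therefore sends \eqref{weights} to
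\[
Z\prod_{j\odd}\frac{1-\varepsilon_rqy^j}{1-\varepsilon_\ell q_0y^j}.
\]
By Theorem \ref{main} this is $Z_\sigma$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem{DP} A.~Diaconu and V.~Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, preprint (2018).

\bibitem{DPP} A.~Diaconu, V.~Pa\c{s}ol, and A.~A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, arXiv:2111.11062.

\bibitem{FIMR} J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem{H} T.~Hausel, \emph{Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform}, Proc. Natl. Acad. Sci. USA \textbf{103} (2006), 6120--6124.

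\bibitem{K} H.~Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. \textbf{121} (1999), 415--452.

\bibitem{PW} A.~A. Popa and J.~Walsh, \emph{A decomposition of Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, arXiv:2607.11834.

\bibitem{S} W.~Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, J. Number Theory \textbf{262} (2024).

\bibitem{SW} W.~Sawin and I.~Whitehead, \emph{Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra}, arXiv:2507.08662.

\bibitem{Wa} W.~C. Waterhouse, \emph{Pairs of quadratic forms}, Invent. Math. \textbf{37} (1976), 157--164.

\bibitem{W} I.~Whitehead, \emph{Affine Weyl group multiple Dirichlet series: type $\tilde{A}$}, Compos. Math. \textbf{152} (2016), 2503--2523. Results are numbered as in arXiv:1408.0937.

\bibitem{Y} M.~B. Young, \emph{The Hall module of an exact category with duality}, J. Algebra \textbf{446} (2016), 291--322.

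\end{thebibliography}

\end{document}
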